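# The generic compact abelian group without duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elekes, Gehér, Kátay, Keleti, Kocsis and Pálfy proved that the generic compact metrizable abelian group is $\prod_p\mathbb Z_p^{\mathbb N}$. We give a one-page proof that constructs the isomorphism by lifting generators of finite groups. It uses no duality and no structure theory of abelian groups. The method also shortens the proofs of their other principal results. It further shows that there is a comeager isomorphism class among all compact metrizable groups, answering one of their questions.

## 1. Introduction

For a compact metrizable group $X$, let $\mathcal S(X)$ be the compact space of closed subgroups of $X$, with the Hausdorff metric $d_H$. A property is *generic* if it holds on a comeager set. Write $\mathbb N=\{1,2,\dots\}$, $\mathbb T=\mathbb R/\mathbb Z$ and $\widehat{\mathbb Z}=\varprojlim\mathbb Z/m!\,\mathbb Z=\prod_p\mathbb Z_p$.

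The space $\mathcal S(\mathbb T^{\mathbb N})$ serves as the space of compact metrizable abelian groups. Our main purpose is a simple proof of the following theorem.

**Theorem 1** ([1, Theorem 4.7]). *The generic $K\in\mathcal S(\mathbb T^{\mathbb N})$ is isomorphic, as a topological group, to $\widehat{\mathbb Z}^{\mathbb N}=\prod_p\mathbb Z_p^{\mathbb N}$.*

### Previous proofs

I know of two.

- The original proof [1] uses Pontryagin duality and the classification of divisible abelian groups to characterize $\widehat{\mathbb Z}^{\mathbb N}$ by three properties. It shows that finite subgroups are dense by simultaneous Diophantine approximation. It then gives a separate category argument for each of the three properties.
- Kátay [2] gave a shorter derivation from the analogous theorem for countable abelian groups, whose proof in [1] uses the same classification. The derivation needs his transfer theorem between group tables and marked groups, the annihilator homeomorphism of Fisher and Gartside [3], and Pontryagin duality.

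### What is new

The proof in Section 2 uses none of these tools, and it needs no characterization of $\widehat{\mathbb Z}^{\mathbb N}$. It identifies a sequence of coordinate projections of the generic group with terms of the standard inverse system $(\mathbb Z/m!\,\mathbb Z)^m$. Its main algebraic step is that a group is generated by the kernel of a surjection together with lifts of generators of the image. Section 2 is complete on its own.

Sections 3 and 4 treat the other principal results of [1]. There the space of all compact metrizable groups is $\mathcal S(\mathbb{SU})$, where $\mathbb{SU}=\prod_{n\ge1}SU(n)$.

**Theorem 2.** *There is a comeager isomorphism class in $\mathcal S(\mathbb{SU})$. Its members have every finite group as a quotient and every compact Lie group as a closed subgroup. In particular, they are neither connected nor totally disconnected, and neither torsion nor torsion-free.*

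The last sentence was proved in [1, Section 5], using theorems of Mostow and Turing and the structure theory of compact connected groups. The first sentence answers a question in [1, Section 6] and is, to my knowledge, new.

The general scheme, an extension property followed by a recursion, is familiar from projective Fraïssé theory [4] and Banach–Mazur games [5]. The device of placing a graph in unused coordinates appears in [1, Section 4.3].

## 2. Proof of Theorem 1

Homomorphisms between compact groups are always assumed continuous. By uniform continuity, they induce continuous maps on spaces of subgroups.

Give a countable product of compact metrizable groups the metric $\sum 2^{-i}d_i$, where $d_i\le1$. Let $\pi_i$ be the $i$th coordinate map and $p_n$ the projection to the first $n$ coordinates. For a closed subgroup $K$, put $K_n=p_n(K)$, so that $K=\varprojlim K_n$. We use three observations.

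**(A)** If $K_r=L_r$, then $d_H(K,L)\le2^{-r}$.

**(B)** If $f:K\to Y$ is a surjective homomorphism of compact metrizable groups and $F_j\to Y$ in $\mathcal S(Y)$, then $f^{-1}(F_j)\to K$. Indeed, every subsequential limit contains $\ker f$ and maps onto $Y$, so it equals $K$.

**(C)** Given countably many open sets, the generic point belongs to each of them whose closure contains it. This holds because the boundary of an open set is nowhere dense.

**Lemma 3.** *Let $n\ge0$.*

(a) *If $F\le\mathbb T^n$ is finite, then $\{K:K_n=F\}$ is open in $\mathcal S(\mathbb T^{\mathbb N})$.*

(b) *The set $\{K:K_n\text{ is finite}\}$ is dense in $\mathcal S(\mathbb T^{\mathbb N})$.*

*Proof.* (a) Every nonzero subgroup of $\mathbb T$ meets $[1/4,3/4]$, so the zero subgroup is isolated in $\mathcal S(\mathbb T^n)$. Put $q=|F|$. Since $L\mapsto qL$ is continuous, the set $\{L\in\mathcal S(\mathbb T^n):qL=0\}$ is open. It is finite and contains $F$, so $F$ is isolated.

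(b) The set $O_i=\{K:\pi_i(K)\ne\mathbb T\}$ is open. It is also dense: if $\pi_i(K)=\mathbb T$, apply (B) to $\pi_i|_K$ and $F_j=\frac1j\mathbb Z/\mathbb Z$. Hence $O_1\cap\dots\cap O_n$ is dense. For $K$ in this intersection, $K_n$ is finite, because proper closed subgroups of $\mathbb T$ are finite. ∎

*Proof of Theorem 1.* Let $Q_m=(\mathbb Z/m!\,\mathbb Z)^m$, with standard generators $e_1,\dots,e_m$. For $M>m$, let $\rho:Q_M\to Q_m$ send $e_i$ to $e_i$ if $i\le m$, and to $0$ otherwise. Computing coordinatewise, we see that the inverse limit of any subsequence of the $Q_m$ is $\widehat{\mathbb Z}^{\mathbb N}$.

A *chart* is an injective homomorphism $\alpha:Q_m\to\mathbb T^n$, where $m,n\ge0$. There are countably many charts. By Lemma 3(a), the set
$$[\alpha]=\{K:K_n=\alpha(Q_m)\}$$
is open. A chart $\beta:Q_M\to\mathbb T^N$ *extends* $\alpha$ if $M>m$, $N>n$ and $p_n\beta=\alpha\rho$. Let $V_\alpha$ be the union of the sets $[\beta]$ over all extensions $\beta$ of $\alpha$.

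**Claim.** $[\alpha]\subseteq\overline{V_\alpha}$.

Let $L\in[\alpha]$ and $r>n$. By Lemma 3, there is $K\in[\alpha]$ with $K_r$ finite and $d_H(K,L)\le2^{-r}$. Put $M=m+|K_r|$.

Choose $b_1,\dots,b_m\in K_r$ with $p_n(b_i)=\alpha(e_i)$. Let $b_{m+1},\dots,b_M$ list the kernel of $K_r\to K_n$, with repetitions allowed. These $M$ elements generate $K_r$, and $M!$ annihilates them. Thus $e_i\mapsto b_i$ defines a surjection $f:Q_M\to K_r$ with $p_nf=\alpha\rho$. The map
$$\beta:Q_M\to\mathbb T^r\times\mathbb T^M,\qquad \beta(x)=\bigl(f(x),\,x/M!\bigr),$$
is injective because its second component is. It is therefore a chart extending $\alpha$.

The group $\beta(Q_M)\times\{0\}\times\cdots$ lies in $V_\alpha$, and its projection to $\mathbb T^r$ is $K_r$. By (A), it is within $2^{1-r}$ of $L$. Since $r$ is arbitrary, the claim follows.

By (C), the generic $K$ lies in $V_\alpha$ whenever it lies in $[\alpha]$. Every $K$ lies in $[\alpha_0]$, where $\alpha_0$ is the chart with $m=n=0$. So for the generic $K$ we can choose charts $\alpha_j:Q_{m_j}\to\mathbb T^{n_j}$, each extending the previous one, with images $K_{n_j}$. They form an isomorphism of inverse systems. Hence
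$$K=\varprojlim K_{n_j}\cong\varprojlim Q_{m_j}=\widehat{\mathbb Z}^{\mathbb N}.\qquad∎$$

## 3. Proof of Theorem 2

We use basic facts about compact Lie groups, including that each embeds in some $SU(k)$, and one further classical result.

**Montgomery–Zippin theorem** ([6, Theorem 1 and Corollary]). *Let $F$ be a compact subgroup of a Lie group $G$, and let $O$ be a neighbourhood of $1$. There is an open set $U\supseteq F$ such that every closed subgroup contained in $U$ is conjugated into $F$ by an element of $O$.*

Call a compact Lie group $F$ *rigid* if $F$ is isolated in $\mathcal S(F)$. Finite groups are rigid, and rigid groups now take over their role. Csikós, Kátay, Kocsis and Pálfy [7] characterized the rigid groups, but we do not need their characterization. Part (a) below, and a form of (B), also appear in [7].

**Lemma 4.** *Let $G$ be a compact Lie group.*

(a) *The conjugacy class of a rigid subgroup is open in $\mathcal S(G)$. In particular, there are only countably many such classes.*

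(b) *Rigid subgroups are dense in $\mathcal S(G)$.*

*Proof.* (a) Let $L_j\to F$ with $F$ rigid. By Montgomery–Zippin, there are $g_j\to1$ with $g_jL_jg_j^{-1}\le F$ for large $j$. These subgroups converge to $F$, so they eventually equal $F$. Countability follows because $\mathcal S(G)$ is separable.

(b) Passing to a proper closed subgroup lowers the pair (dimension, number of components) lexicographically. So every nonempty open subset of $\mathcal S(G)$ has a member that is minimal under inclusion. That member is rigid. ∎

Put $X_n=\prod_{i\le n}SU(i)$. A *stage* of $K\in\mathcal S(\mathbb{SU})$ at level $n$ is a subgroup of $X_n$ conjugate to $K_n$. The stage at level $1$ is trivial.

**Lemma 5.** *For the generic $K\in\mathcal S(\mathbb{SU})$, all stages are rigid and the following holds.*

**(E)** *Let $F$ be a stage at level $n$, and let $f:B\to F$ be a surjective homomorphism with $B$ rigid. Then there are a stage $F'$ at a higher level and a surjective homomorphism $g:F'\to B$ with $fg=p_n|_{F'}$.*

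*Proof.* The set $\{K:K_n\text{ is rigid}\}$ is open by Lemma 4(a). It is dense by Lemma 4(b), applied to $G=K_n$, together with (B). This proves the first assertion.

Regard $SU(k)$ as a subgroup of $SU(N)$ for $N>k$. For a rigid $\Gamma\le X_n\times SU(k)$, let $V_\Gamma$ be the set of those $K$ for which $(p_n,\pi_N)(K)$ is conjugate to $\Gamma$ in $X_n\times SU(N)$ for some $N>\max(n,k)$. These sets are invariant under conjugation. By Lemma 4(a), they are open and there are only countably many of them.

We claim that $K\in\overline{V_\Gamma}$ whenever the projection of $\Gamma$ to $X_n$ is a stage of $K$. After conjugating $K$, we may assume that this projection is $K_n$. For $N>\max(n,k)$, the closed subgroup
$$L=\{(x,y,1,1,\dots):x\in K_{N-1},\ (p_n(x),y)\in\Gamma\}$$
satisfies $(p_n,\pi_N)(L)=\Gamma$ and $L_{N-1}=K_{N-1}$. The claim follows from (A).

Now let $K$ satisfy (C) for the sets $V_\Gamma$, and let $f:B\to F$ be as in (E). Embed $B$ in some $SU(k)$, and put $\Gamma=\{(f(b),b):b\in B\}\cong B$. By the claim, $K\in V_\Gamma$. So some conjugate $K'$ of $K$ satisfies $(p_n,\pi_N)(K')=\Gamma$ for some $N>\max(n,k)$. Take $F'=K'_N$ and $g=\pi_N$. ∎

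**The isomorphism class.** Let $K$ and $L$ both satisfy Lemma 5. Start with their trivial stages $A_0$ and $A_1$, and apply (E) alternately to $K$ and $L$. This gives surjections
$$A_0\leftarrow A_1\leftarrow A_2\leftarrow\cdots$$
in which the even terms are stages of $K$, the odd terms are stages of $L$, and each composite $A_{j+2}\to A_j$ is a coordinate projection.

Let $n_j$ be the level of $A_{2j}$. The sets
$$\{w\in\mathbb{SU}:(wKw^{-1})_{n_j}=A_{2j}\}$$
are nonempty, closed and decreasing. Any $w$ in their intersection gives $\varprojlim A_{2j}=wKw^{-1}$. Likewise $\varprojlim A_{2j+1}$ is a conjugate of $L$. Thus $K\cong\varprojlim A_j\cong L$, which proves the first sentence of Theorem 2.

The next lemma is in [1, Section 5.2]. Our proof combines a Grassmannian limit, as in [7], with the commutator estimate from the Bieberbach–Frobenius proof of Jordan's theorem.

**Lemma 6.** *$SU(k)$ is rigid for $k\ge2$.*

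*Proof.* Suppose that proper closed subgroups $L_j$ converge to $SU(k)$. Pass to a subsequence along which their Lie algebras have constant dimension and converge in the Grassmannian. The limit is a proper $\mathrm{Ad}$-invariant subspace of the simple Lie algebra $\mathfrak{su}(k)$, so it is zero. Hence the $L_j$ are finite.

For large $j$, choose $g_j\in L_j\setminus\{1\}$ nearest to $1$ in operator norm. Unitary matrices satisfy
$$\|ghg^{-1}h^{-1}-1\|=\|(g-1)(h-1)-(h-1)(g-1)\|\le2\|g-1\|\,\|h-1\|.$$
By minimality, $g_j$ therefore commutes with every $h\in L_j$ such that $\|h-1\|<1/2$.

Since $L_j\to SU(k)$, we have $g_j\to1$. As $SU(k)$ contains only finitely many scalars, $g_j$ eventually has an eigenspace $0\ne E_j\ne\mathbb C^k$. Pass to a subsequence with $E_j\to E$ in a Grassmannian. Then every $h\in SU(k)$ with $\|h-1\|<1/2$ preserves $E$. These elements generate the connected group $SU(k)$, which acts irreducibly on $\mathbb C^k$. This is a contradiction. ∎

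**Quotients and subgroups.** By (E) at level $1$, every rigid group is a quotient of some $K_N$. This applies to all finite groups and all $SU(k)$.

The differential of a surjection $A\to B$ of compact Lie groups has a Lie algebra section, because the orthogonal complement of its kernel, for an invariant inner product, is an ideal. Since $SU(k)$ is simply connected, every homomorphism $SU(k)\to B$ therefore lifts to $A$. Lift the identity map of $SU(k)$ successively along
$$SU(k)\leftarrow K_N\leftarrow K_{N+1}\leftarrow\cdots.$$
The limit is an embedding $SU(k)\to K$. So $K$ contains every compact Lie group, and Theorem 2 is proved. ∎

Two further results of [1] follow at once. The identity component $K^\circ$ is not a Lie group, since it contains every $SU(k)$. The quotient $K/K^\circ$ is an infinite metrizable profinite group, hence homeomorphic to the Cantor set.

## 4. The two theorems on countable groups

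Let $\mathcal G\subseteq\mathbb N^{\mathbb N\times\mathbb N}$ be the Polish space of group tables on $\mathbb N$ with identity $1$. Let $\mathcal A$ be its closed subspace of abelian tables.

For $G\in\mathcal G$ and a finite set $S\ni1$, let $[G,S]$ consist of the tables that satisfy all relations $st=u$ of $G$ with $s,t,u\in S$. These sets form a neighbourhood base at $G$. We use the following relabelling observation.

**(R)** Let $L$ be a countably infinite group, and let $h:S\to L$ be an injection preserving these relations. Then any bijection $\lambda:L\to\mathbb N$ with $\lambda h=\mathrm{id}_S$ transports $L$ to a table in $[G,S]$.

The next result is [1, Corollary 3.25], where it is noted that it also follows from work of Hodges. Our proof avoids the classification of divisible groups.

**Theorem 7.** *The generic $G\in\mathcal A$ is isomorphic to $D=\bigoplus_{\mathbb N}\mathbb Q/\mathbb Z$.*

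*Proof.* The group $D$ is the increasing union of the finite groups $D_m=(\frac1{m!}\mathbb Z/\mathbb Z)^m$. A chart is now an injection $\alpha:D_m\to\mathbb N$ with $\alpha(0)=1$. Let $[\alpha]\subseteq\mathcal A$ be the open set of tables for which $\alpha$ is a homomorphism. Let $V_{\alpha,k}$ be the union of the sets $[\beta]$ over all charts $\beta\supseteq\alpha$ whose image contains $k$.

Take $G\in[\alpha]$ and a finite set $S\supseteq\alpha(D_m)\cup\{k\}$. Since $\mathbb Q/\mathbb Z$ is divisible, homomorphisms into it extend from subgroups of abelian groups, and consequently they separate points. Extend the $m$ coordinates of $\alpha^{-1}$ to $G$. Append finitely many homomorphisms $G\to G/\alpha(D_m)\to\mathbb Q/\mathbb Z$ that separate the cosets meeting $S$. The result is a homomorphism $h:G\to D$ that is injective on $S$ and satisfies $h\alpha=\mathrm{id}$.

A bijection $\lambda:D\to\mathbb N$ as in (R) extends $\alpha$, so it gives a table in $[G,S]\cap V_{\alpha,k}$. Thus $[\alpha]\subseteq\overline{V_{\alpha,k}}$. By (C), starting from $m=0$, the generic $G$ admits an increasing sequence of homomorphic charts whose images exhaust $\mathbb N$. Their union is an isomorphism $D\to G$. ∎

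A group $A$ is *algebraically closed* if every finite system of equations and inequations over $A$ that is solvable in an overgroup is solvable in $A$. Such groups are infinite. The Macintyre–Neumann–Simmons theorem [8, 9, 10] states that a finitely generated group has solvable word problem if and only if it embeds in every algebraically closed group.

The last result extends that theorem. As in [1], we take the classical theorem as an input. Here we only streamline the original argument, removing its use of elementary subgroups, amalgamated products and dense isomorphism classes.

**Theorem 8** ([1, Theorem 3.17]). *For a group $H$, the following are equivalent.*

1. *$H$ embeds in the generic $G\in\mathcal G$.*
2. *$H$ embeds in every algebraically closed group.*
3. *$H$ is countable and its finitely generated subgroups have solvable word problem.*

*Proof.* (1)⇒(3). Clearly $H$ is countable. Let $H_0=\langle a_1,\dots,a_k\rangle\le H$. For $b\in\mathbb N^k$, the tables for which $a_i\mapsto b_i$ extends to an embedding of $H_0$ form a closed set, because the value of each word in $b$ depends locally constantly on the table. By Baire's theorem, one of these sets contains some $[G,S]$.

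Let $A$ be algebraically closed. There is a relation-preserving injection $S\to A$, because there is one into $A\times G$. Its image lies in a countably infinite subgroup of $A$, and by (R) that subgroup contains a copy of $H_0$. So $H_0$ has solvable word problem.

(3)⇒(2). Write $H$ as an increasing union of finitely generated groups $H_j$, and let $A$ be algebraically closed. Each $H_j$ embeds in $A$. Given embeddings $\varphi:H_j\to A$ and $\psi:H_{j+1}\to A$, consider the equations $t\psi(a)t^{-1}=\varphi(a)$, where $a$ ranges over a finite generating set of $H_j$. They are solvable in an HNN extension of $A$, hence in $A$. So a conjugate of $\psi$ extends $\varphi$, and recursion embeds $H$ in $A$.

(2)⇒(1). It suffices to show that the generic table is algebraically closed, a fact due to Goldbring, Kunnawalkam Elayavalli and Lodha [11]. For each finite system with parameters in $\mathbb N$, the set $V$ of tables in which it is solvable is open. If it is solvable in an overgroup of $G$, it is solvable in a countable one. Applying (R) to that overgroup, with $S$ containing the parameters, shows that $G\in\overline V$. Now apply (C). ∎
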